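\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{clm}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}

\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}
\newcommand{\ind}{\mathop{\vcenter{\hbox{\oalign{\hfil$\vert$\hfil\cr
  \noalign{\kern-.7ex}$\smile$\cr}}}}\nolimits}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NTP}{\mathrm{NTP}_2}
\newcommand{\TP}{\mathrm{TP}_2}
\newcommand{\eqL}{\equiv^{\mathrm{L}}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
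\DeclareMathOperator{\Autf}{Autf}

\begin{document}

\title{Resilience and the independence theorem in NTP$_2$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that every $\NTP$ theory is resilient, answering a question of Ben Yaacov and Chernikov.
  We deduce that forking in an $\NTP$ theory satisfies the chain condition over every set.
  This removes the extension base hypothesis from their independence theorem and from its strengthening by Simon.

  We then prove that, over any set, compatibility of global non-forking types is a bounded equivalence relation, and that types in one class amalgamate over independent parameters.
  This answers a question of Simon.
  The last section gives an example which attains our bound on the number of classes and answers another question of Simon negatively.
\end{abstract}

\maketitle

\section*{Introduction}

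Shelah \cite{She80} defined the $\NTP$ theories, which include all simple and all NIP theories.
The theory of forking in this class has been developed over \emph{extension bases}, that is, sets $A$ such that no type over $A$ forks over $A$.
Chernikov and Kaplan \cite{CK12} showed that forking equals dividing over such a set.
Over the same sets, Ben Yaacov and Chernikov \cite[Theorems 2.9 and 3.3]{BC14} proved the chain condition and an independence theorem.
Simon \cite[Theorem 2.2]{Sim17} later weakened the independence assumption in that theorem.

These results leave two gaps.
They say nothing when the base is not an extension base, as happens for the empty set in a dense circular order.
They also move a given non-forking amalgam to new parameters, without saying which types can be amalgamated in the first place.
Here we fill both gaps.
Call two global types $p,q$ \emph{compatible over $A$} if for every small $B$ there is a Lascar strong automorphism $\sigma$ over $A$ such that $p|B\cup\sigma(q|B)$ does not fork over $A$.

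\begin{thm}\label{main}
  Let $T$ be $\NTP$ and let $A$ be any set.
  \begin{enumerate}
  \item Forking satisfies the chain condition over $A$.
  \item Assume that $c\ind_A ab$ and $b\eqL_A b'$, and that $a\ind_A b'$ or $b'\ind_A a$.
    Then there is $c'\ind_A ab'$ with $c'a\equiv_A ca$ and $c'b'\equiv_A cb$.
  \item Compatibility over $A$ is an equivalence relation with boundedly many classes on the global types in $x$ which do not fork over $A$.
    If $p$ and $q$ lie in one class and $a\ind_A b$, then $p|Aa\cup q|Ab$ extends to a member of that class.
  \end{enumerate}
\end{thm}

In a simple theory the classes are the Lascar types, and (iii) is the independence theorem of Kim and Pillay \cite{KP97}.
In an NIP theory the classes are singletons.

Section \ref{sec:res} concerns the following problem.
It was posed in \cite[Question 4.14]{BC14} and is recorded as open in \cite[Problem 2.18]{CW26}.

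\begin{qst}
  Is every $\NTP$ theory resilient?
\end{qst}

We show that the answer is yes (Theorem \ref{resilient}).
Hence the finite alternation theorem, which Kaplan and Simon \cite{KS17} proved for a class containing the resilient theories, holds in all $\NTP$ theories.
It is the main tool in the rest of the paper.

In Section \ref{sec:cc} we use it to pass from the chain condition over models to the chain condition over arbitrary sets.
Section \ref{sec:lascar} derives part (ii) and shows that Lascar distance is at most $2$ on every type which does not fork over its domain.

Section \ref{sec:comp} proves part (iii).
This part is new even over models, and it answers \cite[Question 2.9]{Sim17}.
Along the way we obtain a form of transitivity for forking.
In Section \ref{sec:ex} we construct a countable model of an $\NTP$ theory over which $2^{2^{\aleph_0}}$ invariant types are pairwise incompatible, although they have the same Morley sequence.
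So our bound on the number of classes is attained, and the answer to \cite[Question 2.6]{Sim17} is negative.

\subsection*{Preliminaries}

We work in a monster model $\M$ of a complete theory $T$.
Sets and tuples are small, and global types are types over $\M$.
The notation $a\ind_A b$ means that $\tp(a/Ab)$ does not fork over $A$.
We use extension, base monotonicity and left transitivity freely.
We also use that if $c\ind_A b$ and $\varphi(x,b)$ divides over $A$, then it divides over $Ac$.

The group $\Autf(\M/A)$ is generated by the automorphisms fixing some model containing $A$.
Its orbits are the Lascar types, and $\eqL_A$ denotes equality of Lascar types.
The Lascar distance $d_A(a,b)$ is the least $n$ for which there are $a=a_0,\ldots,a_n=b$ such that each pair $a_i,a_{i+1}$ starts an $A$-indiscernible sequence.
We will need the following form of extension:
\begin{equation}\label{lext}
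  \text{if $a\ind_A b$, then for every $d$ there is $\sigma\in\Autf(\M/Ab)$ with $a\ind_A b\,\sigma(d)$.}
\end{equation}
To see this, take a model $M\supseteq Ab$ with $a\ind_A M$ and apply extension over $M$.

A formula $\varphi(x,y)$ has $\TP$ if for some $k$ there is an array $(a_{ij})_{i,j<\omega}$ such that each row $\{\varphi(x,a_{ij})\}_{j<\omega}$ is $k$-inconsistent and each transversal $\{\varphi(x,a_{i\eta(i)})\}_{i<\omega}$ is consistent.
The theory is $\NTP$ if no formula has $\TP$, and this is preserved by naming parameters.
In that case compactness gives a number $N(\varphi,k)$ such that every square array of that size with $k$-inconsistent rows has an inconsistent transversal.

Forking satisfies the \emph{chain condition} over $A$ if, whenever $(a_i)_{i<\omega}$ is $A$-indiscernible and $\varphi(x,a_0)$ does not fork over $A$, neither does $\varphi(x,a_0)\wedge\varphi(x,a_1)$.
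In the terminology of Hrushovski \cite{Hru12}, the forking ideal is S1.
By iteration, if a partial type $\pi(x,a_0)$ does not fork over $A$, then neither does $\bigcup_i\pi(x,a_i)$.

\begin{fct}\label{models}
  Let $T$ be $\NTP$ and let $M$ be a model.
  \begin{enumerate}
  \item \cite{CK12} A formula forks over $M$ if and only if it divides over $M$.
  \item \cite{CK12} Every type over $M$, in possibly infinitely many variables, has a \emph{universal Morley sequence}.
    This is an $M$-indiscernible sequence $(a_i)$ of realizations such that $\{\varphi(x,a_i)\}_i$ is inconsistent whenever $\varphi\in L(M)$ and $\varphi(x,a_0)$ divides over $M$.
  \item \cite[Proposition 2.8]{BC14} Forking satisfies the chain condition over $M$.
  \end{enumerate}
\end{fct}

\section{Resilience}\label{sec:res}

We will produce instances of $\TP$ by partitioning one fixed sequence in many ways.

\begin{lem}\label{partition}
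  Let $\chi(z,u)$ be a formula, $k<\omega$, and $(w_i)_{i<\omega}$ a sequence.
  Assume that for all $n,m<\omega$ and $g\colon n\to m$ there are $(c_t)_{t<m}$ such that $\{\chi(z,c_t)\}_{t<m}$ is $k$-inconsistent and $\chi(w_i,c_{g(i)})$ holds for all $i<n$.
  Then $\chi$ has $\TP$.
\end{lem}
\begin{proof}
  Fix $m$ and identify $n=m^m$ with the set of maps $\eta\colon m\to m$.
  For each $r<m$, the function $g(\eta)=\eta(r)$ gives a row $(c_{r,t})_{t<m}$.
  The transversal $\{\chi(z,c_{r,\eta(r)})\}_{r<m}$ is realized by $w_\eta$.
  Now apply compactness.
\end{proof}

\begin{dfn}
  A \emph{braid} of width $k$ over $C$ is a $C$-indiscernible sequence $(b_i,a_i^0,\ldots,a_i^{k-1})_{i\in\Q}$ with the following property.
  For each $j<k$, every sequence $(e_i)_{i\in\Q}$ with $e_i\in\{b_i,a_i^j\}$ has the same type over $C$ as $(b_i)_{i\in\Q}$.
\end{dfn}

Nothing is assumed about sequences which mix two different strands $(a_i^j)_i$.
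The next proposition is the heart of the paper.
Its proof uses a formula saying that two definable sets are disjoint, a device which also appears in Chernikov's proof that $\mathrm{SOP}_2=\mathrm{SOP}_3$ \cite{Che26}.

\begin{prp}\label{braid}
  Let $T$ be $\NTP$, let $(b_i,a_i^0,\ldots,a_i^{k-1})_{i\in\Q}$ be a braid over $C$, and let $\varphi(x,y)\in L(C)$.
  If $\{\varphi(x,b_i)\}_{i\in\Q}$ is consistent, then so is $\{\varphi(x,a^j_{i_j})\}_{j<k}$ for all $i_0<\cdots<i_{k-1}$.
\end{prp}
\begin{proof}
  We argue by induction on $k$, for all $C$, all braids and all formulas at once.
  The case $k=1$ is clear.
  Assume the statement for $k$, and suppose that it fails for $\varphi$ and a braid of width $k+1$.
  By indiscernibility,
  \begin{equation}\label{diag}
    \{\varphi(x,a^j_{i_j})\}_{j\le k}\text{ is inconsistent for all }i_0<\cdots<i_k .
  \end{equation}
  Put $\varphi^k(x,\bar y)=\bigwedge_{j<k}\varphi(x,y_j)$ and
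  \[
    \chi(z;x,\bar y)=\varphi(x,z)\wedge\neg\exists x'\,\bigl(\varphi(x',z)\wedge\varphi^k(x',\bar y)\bigr).
  \]
  Call a finite tuple \emph{standard} if it has the type over $C$ of an increasing tuple from $(b_i)$.

  \begin{clm}
    Let $g\colon n\to m$ and let $(u_0,\ldots,u_{l-1},w_0,\ldots,w_{n-1})$ be standard.
    Then there are $(c_t,\bar d_t)_{t<m}$ such that:
    \begin{enumerate}
    \item[(a)] $\varphi(c_t,u_s)$ for all $t<m$ and $s<l$;
    \item[(b)] $\varphi^k(c_t,\bar d_{t'})$ for all $t<t'<m$;
    \item[(c)] $\chi(w_i;c_{g(i)},\bar d_{g(i)})$ for all $i<n$.
    \end{enumerate}
  \end{clm}

  We prove the claim by induction on $m$, for all $l$, $n$ and $g$.
  There is nothing to prove for $m=0$, so let $g\colon n\to m+1$.
  Standard tuples of equal length are conjugate over $C$, so we may choose the tuple.
  We take
  \[
    u_s=b_{s-l},\qquad
    w_i=\begin{cases} a^k_{i+1}&\text{if }g(i)=m,\\ b_{i+1}&\text{if }g(i)<m.\end{cases}
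  \]
  Let $w'=(w_i:g(i)<m)$, $C'=Cuw'$ and $J=(0,1)\cap\Q$.
  The tuples $u$ and $w'$ consist of $b_i$'s with $i\notin J$.
  Hence $(b_i,a_i^0,\ldots,a_i^{k-1})_{i\in J}$ is a braid of width $k$ over $C'$.

  Let $v=(x_t,\bar y_t)_{t<m}$.
  Let $\theta(v)\in L(C')$ say that $v$ satisfies (a), (b), and the instances of (c) with $g(i)<m$.
  Put
  \[
    \varphi'(v,y)=\theta(v)\wedge\bigwedge_{t<m}\varphi(x_t,y).
  \]
  For finite $F\subseteq J$ the tuple $(u,(b_i)_{i\in F},w')$ is standard.
  Apply the claim for $m$ to it, with $(u,(b_i)_{i\in F})$ in the role of $u$.
  This shows that $\{\varphi'(v,b_i)\}_{i\in J}$ is consistent.

  Fix $i_0<\cdots<i_{k-1}$ in $J$.
  By the proposition for $k$, applied to $\varphi'$ over $C'$, some $(c_t,\bar d_t)_{t<m}$ realizes $\{\varphi'(v,a^j_{i_j})\}_{j<k}$.
  Let $\bar d_m=(a^j_{i_j})_{j<k}$.
  As $(u,w)$ is standard, there is $c_m$ satisfying all $\varphi(x,u_s)$ and all $\varphi(x,w_i)$.
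  Now (a) and (b) hold by construction.
  For $g(i)=m$, condition (c) follows from \eqref{diag}, because $w_i=a^k_{i+1}$ and $i_{k-1}<i+1$.
  This proves the claim.

  If $t<t'$ and $\chi(w;c_t,\bar d_t)$ holds, then $\varphi(c_t,w)\wedge\varphi^k(c_t,\bar d_{t'})$ holds by (b), so $\chi(w;c_{t'},\bar d_{t'})$ fails.
  Thus $\{\chi(z;c_t,\bar d_t)\}_{t<m}$ is $2$-inconsistent.
  By the claim with $l=0$ and Lemma \ref{partition}, $\chi$ has $\TP$, a contradiction.
\end{proof}

\begin{thm}\label{resilient}
  Every $\NTP$ theory is resilient.
  That is, if $(a_i)_{i\in\Z}$ is $C$-indiscernible, $\varphi\in L(C)$ and $\{\varphi(x,a_i)\}_{i\in\Z}$ is consistent, then $\varphi(x,a_0)$ does not divide over $Ca_{\neq0}$.
\end{thm}
\begin{proof}
  Suppose that $\varphi(x,a_0)$ $k$-divides over $Ca_{\ne0}$, and let $N=N(\varphi,k)$.
  Call a finite tuple standard if it has the type over $C$ of an increasing tuple from $(a_i)$.
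  For every entry of a standard tuple there is a sequence $(d_l)_{l<\omega}$ such that $\{\varphi(x,d_l)\}_{l<\omega}$ is $k$-inconsistent and replacing that entry by any $d_l$ leaves the tuple standard.

  Fix $n$.
  Start with a standard tuple of length $2n$ and make such replacements successively at every second entry.
  We obtain $b_0,\ldots,b_{n-1}$ and a tree $(d_\eta)_{\eta\in\omega^{\le n},\,\eta\neq\emptyset}$ such that:
  \begin{itemize}
  \item $(b_0,d_{\eta|1},b_1,d_{\eta|2},\ldots,b_{n-1},d_{\eta|n})$ is standard for every $\eta\in\omega^n$;
  \item $\{\varphi(x,d_{\eta^\frown l})\}_{l<\omega}$ is $k$-inconsistent for every $\eta\in\omega^{<n}$.
  \end{itemize}

  Let $\mathcal U$ be a non-principal ultrafilter on $\omega$, and let $\mathcal U^m$ be its Fubini power on $\omega^m$, with the first coordinate outermost.
  For $m\ge1$, every set in $\mathcal U^m$ contains $N$ siblings of the tree.
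  Given $1\le m_0,\ldots,m_{N-1}\le n$, consider
  \[
    X=\Bigl\{(\nu_j)_{j<N}\in\prod_{j<N}\omega^{m_j}:\{\varphi(x,d_{\nu_j})\}_{j<N}\text{ is consistent}\Bigr\}.
  \]
  Suppose that $X\in\mathcal U^{m_0}\otimes\cdots\otimes\mathcal U^{m_{N-1}}$.
  Choose $N$ siblings $\nu_0$ over which the section of $X$ is large, intersect these sections, and repeat in the next coordinate.
  This gives an $N\times N$ array with $k$-inconsistent rows and consistent transversals, against the choice of $N$.
  So the complement of $X$ is large.

  Restriction to initial segments maps $\mathcal U^n\otimes\cdots\otimes\mathcal U^n$ to the product above, and there are finitely many choices of $(m_j)$.
  Hence there are $\eta_0,\ldots,\eta_{N-1}\in\omega^n$ such that $\{\varphi(x,d_{\eta_j|m_j})\}_{j<N}$ is inconsistent for every choice of $(m_j)$.
  Put $a_i^j=d_{\eta_j|(i+1)}$ for $i<n$.
  For each $j$, every tuple $(e_i)_{i<n}$ with $e_i\in\{b_i,a_i^j\}$ is standard.

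  Since $n$ was arbitrary, Ramsey's theorem and compactness give a braid of width $N$ over $C$ in which $\{\varphi(x,b_i)\}_{i\in\Q}$ is consistent and $\{\varphi(x,a^j_{i_j})\}_{j<N}$ is inconsistent for $i_0<\cdots<i_{N-1}$.
  This contradicts Proposition \ref{braid}.
\end{proof}

\begin{rmk}
  The form of resilience used above is \cite[Lemma 4.10(iii)]{BC14}, and resilient theories are $\NTP$ by \cite[Proposition 4.11]{BC14}.
  So the two classes coincide.
  The other two parts of \cite[Question 4.14]{BC14} therefore have positive answers as well.
  Resilience passes to reducts, and in an $\NTP$ theory type-definability of dividing implies lowness, by \cite[Proposition 4.13]{BC14}.
  By the work of Kaplan and Usvyatsov \cite{KU14}, strict non-forking is symmetric over extension bases in every $\NTP$ theory.
\end{rmk}

For resilient theories the following is due to Kaplan and Simon \cite[Section 4]{KS17}.
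We include a proof of the form that we need.

\begin{cor}\label{alt}
  Let $T$ be $\NTP$, let $(w_i)_{i<\omega}$ be $C$-indiscernible, and assume that $\psi(w_i,b)$ holds for all odd $i$.
  Then $\psi(x,b)$ does not divide over $C\cup\{w_i:i\text{ even}\}$.
\end{cor}
\begin{proof}
  Suppose that it $k$-divides.
  We may take $\psi(x,y)$ without parameters.
  Let $N=N(\psi,k)$.
  By Lemma \ref{partition} there is $g\colon n\to m$ such that $(w_0,\ldots,w_{n-1})$ satisfies the formula $\delta(x_0,\ldots,x_{n-1})$ which says:
  there are no $(c_t)_{t<m}$ such that $\{\psi(x,c_t)\}_{t<m}$ is $N$-inconsistent and $\psi(x_i,c_{g(i)})$ holds for all $i<n$.

  By compactness there are a $C$-indiscernible sequence $(w_{i,s})$, indexed lexicographically by $n\times\Z$, and a sequence $(b^l)_{l<\omega}$ with the following properties:
  \begin{itemize}
  \item all increasing $n$-tuples from $(w_{i,s})$ satisfy $\delta$, and $\psi(w_{i,0},b^0)$ holds for all $i<n$;
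  \item $(b^l)$ is indiscernible over $B=C\cup\{w_{i,s}:s\ne0\}$, and $\{\psi(x,b^l)\}_{l<\omega}$ is $k$-inconsistent.
  \end{itemize}

  Fix a large $K<\omega$.
  For $t\le m$ let $\bar y=(y_{r,l})_{r<t,\,l<K}$, and let $\delta_t(\bar y;(x_i)_{g(i)\ge t})$ say the following.
  Each row $\{\psi(x,y_{r,l})\}_{l<K}$ is $k$-inconsistent, and for every $\eta\colon t\to K$ there are $(x_i)_{g(i)<t}$ such that $\delta(x_0,\ldots,x_{n-1})$ holds and $\psi(x_i,y_{g(i),\eta(g(i))})$ holds whenever $g(i)<t$.
  We show by induction on $t$ that
  \[
    \Sigma_t(\bar y)=\bigl\{\delta_t(\bar y;(w_{i,s_i})_{g(i)\ge t}):s_i\in\Z\bigr\}
  \]
  is consistent.
  This is clear for $t=0$.

  Assume it for $t<m$, and consider finitely many formulas from $\Sigma_{t+1}$.
  By indiscernibility we may assume that their parameter tuples $e$ lie in $C'=C\cup\{w_{i,s}:g(i)>t,\ s\neq0\}$.
  The tuples $d_s=(w_{i,s})_{g(i)=t}$, for $s\in\Z$, form a $C'$-indiscernible sequence.
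  Let $\rho(\bar y,z)=\bigwedge_e\delta_t(\bar y;z,e)$.
  As $\Sigma_t$ is consistent, so is $\{\rho(\bar y,d_s)\}_{s\in\Z}$.
  By Theorem \ref{resilient}, $\rho(\bar y,d_0)$ does not divide over $C'd_{\ne0}$, and hence not over $B$.

  Extend $(b^l)$ to a $B$-indiscernible sequence $(b^ld^l)_{l<\omega}$ with $b^0d^0\equiv_B b^0d_0$.
  Then some $\bar c$ realizes $\{\rho(\bar y,d^l)\}_{l<\omega}$.
  Every entry of $d^l$ satisfies $\psi(x,b^l)$.
  So $\bar c$, with $(b^l)_{l<K}$ added as a new row, satisfies the given formulas of $\Sigma_{t+1}$.

  Finally, let $(c_{r,l})_{r<m,\,l<K}$ satisfy $\delta_m$.
  Colour $\eta\in K^m$ by the family of $N$-element sets $S\subseteq m$ for which $\{\psi(x,c_{r,\eta(r)})\}_{r\in S}$ is consistent.
  For $K$ large, the product Ramsey theorem gives a monochromatic box with sides of size $N$.
  By the choice of $N$, its colour is the empty family.
  So for $\eta$ in the box, $\{\psi(x,c_{r,\eta(r)})\}_{r<m}$ is $N$-inconsistent.
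  The tuple which $\delta_m$ provides for this $\eta$ then cannot satisfy $\delta$, a contradiction.
\end{proof}

\section{The chain condition}\label{sec:cc}

\subsection{Amalgamation from the chain condition}

Over an extension base in an $\NTP$ theory, the next proposition is \cite[Theorem 2.2]{Sim17}.
Step 1 is the argument of \cite[Theorem 3.3]{BC14}.
Steps 2 and 3 adapt Simon's argument so as to avoid left extension, which fails over a general set.

\begin{prp}\label{move}
  Let $T$ be any theory in which forking satisfies the chain condition over $A$, and let $\pi(x,y)$, $\rho(x,z)$ be partial types over $A$.
  Assume that $\pi(x,a)\cup\rho(x,b)$ does not fork over $A$, that $b'\eqL_A b$, and that $a\ind_A b'$ or $b'\ind_A a$.
  Then $\pi(x,a)\cup\rho(x,b')$ does not fork over $A$.
\end{prp}
\begin{proof}
  Write $R(a,b)$ if $\pi(x,a)\cup\rho(x,b)$ does not fork over $A$.
  This relation is $A$-invariant.
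  By the chain condition, if $(a_ib_i)_{i<\omega}$ is $A$-indiscernible and $R(a_0,b_0)$ holds, then $R(a_i,b_j)$ holds for all $i,j$.

  \emph{Step 1: if $b\ind_A aa'$, $a\eqL_A a'$ and $R(a,b)$, then $R(a',b)$.}
  By extension we may assume that $b$ is independent over $A$ from a chain witnessing $a\eqL_Aa'$.
  This reduces us to the case where $a,a'$ start an $A$-indiscernible sequence $(a_i)_{i<\omega}$.
  As $b\ind_{Aa}a'$, we may take $(a_i)_{i\ge1}$ to be indiscernible over $Aab$.
  Choose $b_i$ with $b_ia_{\ge i}\equiv_A ba_{\ge0}$.
  Then $a_ib_i\equiv_A ab$, and $a_jb_i\equiv_A a'b$ for $i<j$.
  Extracting an indiscernible sequence from $(a_ib_i)$ gives $R(a',b)$.

  \emph{Step 2: the case $b'\ind_A a$.}
  Take a model $M\supseteq Aa$ with $b'\ind_A M$.
  Build a very long sequence $(a_\alpha b_\alpha)$ as follows.
  Choose $b_\alpha\equiv_M b'$ with $b_\alpha\ind_A Ma_{<\alpha}$.
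  Then $b_\alpha\eqL_Ab$, so we can choose $a_\alpha$ with $a_\alpha b_\alpha\eqL_A ab$.
  By Erd\H os--Rado, some two terms $\alpha<\beta$ start an $A$-indiscernible sequence, so $R(a_\alpha,b_\beta)$ holds.
  Step 1 gives $R(a,b_\beta)$, and $b_\beta\equiv_{Aa}b'$.

  \emph{Step 3: the case $a\ind_A b'$.}
  Take $\sigma\in\Autf(\M/A)$ with $\sigma(b)=b'$.
  Then $R(\sigma(a),b')$ holds, and Step 2 applies with the roles of $\pi$ and $\rho$ exchanged.
\end{proof}

\subsection{From models to arbitrary sets}

From now until the end of Section \ref{sec:comp}, $T$ is $\NTP$.
Fix a model $M$ and a global type $p(x)$ which does not fork over $M$.
By Fact \ref{models}(iii), Proposition \ref{move} is available over $M$.

\begin{dfn}
  A partial type $\pi(x)$ over a small set is \emph{$p$-wide} (over $M$) if for every small $B$ there is $\sigma\in\Aut(\M/M)$ such that $p|B\cup\sigma(\pi)$ does not fork over $M$.
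  A \emph{copy of $p$} is a type $\sigma(p|B)$, where $B\supseteq M$ is small and $\sigma\in\Aut(\M/M)$.
\end{dfn}

\begin{lem}\label{wide}
  Let $\pi(x,y)$ be a partial type over $M$.
  \begin{enumerate}
  \item Let $\pi(x,b)$ be $p$-wide and let $r\in S(Md)$ be a copy of $p$.
    If $d\ind_M b$ or $b\ind_M d$, then $r\cup\pi(x,b)$ does not fork over $M$.
  \item The type $\pi(x,b)$ is $p$-wide if and only if all its finite subsets are.
  \item If a $p$-wide formula implies a finite disjunction, then one of the disjuncts is $p$-wide.
  \end{enumerate}
\end{lem}
\begin{proof}
  (i) By definition $r\cup\pi(x,b'')$ does not fork over $M$ for some $b''\equiv_M b$.
  Apply Proposition \ref{move}.

  (ii) Given $B\supseteq M$, take $b'\equiv_M b$ with $b'\ind_M B$.
  If all finite subsets of $\pi(x,b)$ are $p$-wide, then $p|B\cup\pi(x,b')$ does not fork over $M$, by (i).
  The converse is clear.

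  (iii) Suppose that $\varphi\vdash\bigvee_l\varphi_l$ and that $B_l$ witnesses that $\varphi_l$ is not $p$-wide.
  Then $\bigcup_l B_l$ witnesses that $\varphi$ is not $p$-wide.
\end{proof}

\begin{prp}\label{descent}
  Assume that $p$ does not fork over $A\subseteq M$.
  Then no $p$-wide formula forks over $A$.
\end{prp}
\begin{proof}
  By Lemma \ref{wide}(iii), it is enough to show that a $p$-wide formula $\psi(x,b)$ does not divide over $A$.
  Take a very long sequence in which each term realizes the restriction of $p$ to $M$ and the earlier terms.
  By Erd\H os--Rado there is an $M$-indiscernible sequence $(c_i)_{i<\omega}$ such that each $\tp(c_i/Mc_{<i})$ is a copy of $p$.

  We construct $(w_i)_{i<\omega}\equiv_M(c_i)_{i<\omega}$ such that:
  \begin{itemize}
  \item $w_i\ind_M bw_{<i}$ for all $i$;
  \item $w_i\ind_A Mbw_{<i}$ for even $i$;
  \item $\psi(w_i,b)$ holds for odd $i$.
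  \end{itemize}
  Given $w_{<i}$, let $r\in S(Mw_{<i})$ be the image of $\tp(c_i/Mc_{<i})$.
  It is a copy of $p$, so it does not fork over $A$.
  For even $i$ we can therefore take $w_i\models r$ with $w_i\ind_A Mbw_{<i}$, and the first condition follows by base monotonicity.
  For odd $i$, left transitivity gives $w_{<i}\ind_M b$.
  By Lemma \ref{wide}(i), $r\cup\{\psi(x,b)\}$ does not fork over $M$, and we let $w_i$ realize it with $w_i\ind_M bw_{<i}$.

  Let $W=\{w_i:i\text{ even}\}$.
  By left transitivity, $W\ind_A b$.
  If $\psi(x,b)$ divided over $A$, it would thus divide over $AW$, contradicting Corollary \ref{alt}.
\end{proof}

\begin{thm}\label{cc}
  In an $\NTP$ theory, forking satisfies the chain condition over every set.
\end{thm}
\begin{proof}
  Let $(a_i)_{i<\omega}$ be $A$-indiscernible, and assume that $\varphi(x,a_0)$ does not fork over $A$.
  Choose a model $M\supseteq A$ over which $(a_i)$ is indiscernible, and a global type $p\ni\varphi(x,a_0)$ which does not fork over $A$.
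  By Proposition \ref{descent}, it is enough to show that $\varphi(x,a_0)\wedge\varphi(x,a_1)$ is $p$-wide over $M$.

  Given a tuple $d$, extend $(a_i)$ to an $M$-indiscernible sequence $(a_id_i)$ with $d_0=\sigma(d)$ for some $\sigma\in\Aut(\M/Ma_0)$.
  The type $\sigma(p|Md)\cup\{\varphi(x,a_0)\}$ is contained in $\sigma(p)$, so it does not fork over $M$.
  By the chain condition over $M$, neither does $\sigma(p|Md)\cup\{\varphi(x,a_0),\varphi(x,a_1)\}$.
  Now apply $\sigma^{-1}$.
\end{proof}

\section{Amalgamation and Lascar distance}\label{sec:lascar}

Proposition \ref{move} now applies over every set.

\begin{thm}\label{it}
  Let $A$ be any set.
  Assume that $c\ind_A ab$ and $b\eqL_A b'$, and that $a\ind_A b'$ or $b'\ind_A a$.
  Then there is $c'\ind_A ab'$ with $c'a\equiv_A ca$ and $c'b'\equiv_A cb$.
\end{thm}
\begin{proof}
  Apply Proposition \ref{move} to $\pi(x,a)=\tp(c/Aa)$ and $\rho(x,b)=\tp(c/Ab)$.
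  Let $c'$ realize an extension of $\pi(x,a)\cup\rho(x,b')$ to $Aab'$ which does not fork over $A$.
\end{proof}

The following corollary is due to Hrushovski and Pillay \cite[Section 2]{HP11} for NIP theories.
For extension bases in $\NTP$ theories it is due to Ben Yaacov \cite[Theorem 2.4]{Sim17}, whose argument we follow.

\begin{cor}
  Assume that $\tp(a/A)$ does not fork over $A$.
  If $a\eqL_A b$, then $d_A(a,b)\le2$.
  In particular, Lascar equivalence is type-definable on the realizations of $\tp(a/A)$.
\end{cor}
\begin{proof}
  By \eqref{lext} there is $c\eqL_A a$ with $c\ind_A ab$.
  As the roles of $a$ and $b$ are symmetric, it is enough to show that $b,c$ start an $A$-indiscernible sequence.
  By Ramsey's theorem, it is enough to build $(b_i)_{i<\omega}$ with $b_i\ind_A b_{<i}$ and $b_ib_j\equiv_A bc$ for all $i<j$.

  Start with $b_0b_1=bc$, and write $\rho(x,b)=\tp(c/Ab)$.
  Given $b_{\le n}$, the type $\tp(b_n/Ab_{<n})$ does not fork over $A$ and contains $\rho(x,b_0)$.
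  Moreover $b_n\eqL_A b_0$ and $b_n\ind_A b_{<n}$.
  By Proposition \ref{move}, $\tp(b_n/Ab_{<n})\cup\rho(x,b_n)$ does not fork over $A$.
  Let $b_{n+1}$ realize it with $b_{n+1}\ind_A b_{\le n}$.
\end{proof}

\section{Compatible types}\label{sec:comp}

\begin{dfn}
  Global types $p(x)$ and $q(x)$ are \emph{compatible over $A$}, written $p\sim_A q$, if for every small $B$ there is $\sigma\in\Autf(\M/A)$ such that $p|B\cup\sigma(q|B)$ does not fork over $A$.
\end{dfn}

Compatible types do not fork over $A$.
On such types the relation is reflexive and symmetric.
It is unchanged when either argument is replaced by an $\Autf(\M/A)$-conjugate.
Over an extension base it agrees with \cite[Definition 2.5]{Sim17}, by Proposition \ref{move}.
The difficulty is to prove that it is transitive.

\subsection{Over a model}

\begin{prp}\label{prime}
  Let $p$ be a global type which does not fork over a model $M$, and let $\psi_0(x,b)$ and $\psi_1(x,b)$ be $p$-wide.
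  Then $\psi_0(x,b)\wedge\psi_1(x,b')$ does not fork over $M$ for some $b'\equiv_M b$.
\end{prp}
\begin{proof}
  Suppose not.
  First note that a universal Morley sequence $(e_i)$ over $M$ satisfies $e_{\ne i}\ind_M e_i$.
  Indeed, let $\theta\in L(M)$ and assume that $\theta(e_{\neq i},e_i)$ holds.
  Stretching $e_i$ into an infinite block shows that $\theta(z,e)$ is consistent as $e$ runs through the block.
  So $\theta(z,e_i)$ does not divide over $M$, and hence does not fork over $M$.

  We use an array like the one in the proof of \cite[Proposition 2.8]{BC14}.
  Let $\bar b$ be a very long universal Morley sequence in $\tp(b/M)$.
  Let $(\bar b_i)_{i<\omega}$ be a universal Morley sequence in $\tp(\bar b/M)$, with $\bar b_i=(b_i^\alpha)_\alpha$.
  Then:
  \begin{enumerate}
  \item[(a)] $\{\psi_0(x,b_i^\alpha)\wedge\psi_1(x,b_i^\beta)\}_{i<\omega}$ is inconsistent for all $\alpha<\beta$;
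  \item[(b)] for each entry $b_i^\alpha$, the tuple $e$ of all the other entries satisfies $e\ind_M b_i^\alpha$.
  \end{enumerate}
  Here (a) follows from our supposition and Fact \ref{models}.
  For (b), combine $\bar b_{\ne i}\ind_M\bar b_i$ and $b_i^{\ne\alpha}\ind_M b_i^\alpha$ by base monotonicity and left transitivity.

  By Erd\H os--Rado and compactness we may assume that the columns form an $M$-indiscernible sequence $(D_j)_{j\in\Z}$, still satisfying (a) and (b).
  By (a) we may also truncate the columns to a common finite length.
  Let $\Psi_\varepsilon(x,D_j)$ be the conjunction of $\psi_\varepsilon(x,e)$ over the entries $e$ of $D_j$.
  We then have
  \begin{equation}\label{cols}
    \Psi_0(x,D_j)\wedge\Psi_1(x,D_{j'})\text{ is inconsistent for all }j<j'.
  \end{equation}

  \begin{clm}
    Let $S,S'\subseteq\Z$ be disjoint, let $r$ be a copy of $p$ over $M\cup\{D_j:j\in S\}$, and let $\varepsilon\in\{0,1\}$.
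    Then $r\cup\{\Psi_\varepsilon(x,D_j):j\in S'\}$ does not fork over $M$.
  \end{clm}

  By finite character, it is enough to add the formulas $\psi_\varepsilon(x,e)$ to $r$ one entry at a time.
  By (b), the parameters used so far are independent from $e$ over $M$.
  The first formula can be added by Lemma \ref{wide}(i).
  At each later stage the type already contains $\psi_\varepsilon(x,e')$ for some $e'\equiv_M e$, so Proposition \ref{move} applies.
  This proves the claim.

  Let $E=(D_2,D_4,\ldots)$ and $r(x,D_0,E)=p|MD_0E$.
  For $t\le0$ we have $D_tE\equiv_M D_0E$, so $r(x,D_t,E)$ is a copy of $p$.
  By the claim we can choose
  \[
    c\models r(x,D_0,E)\cup\{\Psi_1(x,D_j):j\ge3\text{ odd}\},\qquad
    c_t\models r(x,D_t,E)\cup\{\Psi_0(x,D_s):s<t\}\quad(t\le0).
  \]
  Put
  \[
    \chi(z;x,y)=\Psi_1(x,z)\wedge\neg\exists x'\,\bigl(\Psi_0(x',y)\wedge\Psi_1(x',z)\bigr).
  \]
  By \eqref{cols}, $\chi(D_j;c,D_0)$ holds for all odd $j\ge3$.
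  For $s<t\le0$ the formulas $\chi(z;c_s,D_s)$ and $\chi(z;c_t,D_t)$ contradict each other, because $\Psi_0(c_t,D_s)$ holds.
  Since $c_tD_t\equiv_{ME}cD_0$ for all $t\le 0$, the formula $\chi(z;c,D_0)$ divides over $ME$.
  This contradicts Corollary \ref{alt} for the sequence $(D_j)_{j\ge2}$.
\end{proof}

\begin{lem}\label{classes}
  Let $M$ be a model, and let $N\supseteq M$ realize all types over $M$ in finitely many variables.
  Let $p$ and $q$ be global types which do not fork over $M$.
  \begin{enumerate}
  \item The relation $\sim_M$ is an equivalence relation on such types, and its classes are closed.
  \item If $p|N=q|N$, then $p\sim_M q$.
  \item If $p\sim_M q$ and $p$ does not fork over $A\subseteq M$, then $p\sim_A q$.
    In particular, $q$ does not fork over $A$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (i) By Lemma \ref{wide}(ii), $p\sim_M q$ holds if and only if every formula in $q$ is $p$-wide.
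  This is a closed condition on $q$.
  Assume that $q\sim_M p\sim_M q'$, and let $B\supseteq M$ be small.
  Choose $\sigma\in\Aut(\M/M)$ with $\sigma(B)\ind_M B$.
  By Propositions \ref{prime} and \ref{move}, no finite subset of $q|B\cup\sigma(q'|B)$ forks over $M$.
  Hence $q\sim_M q'$.

  (ii) Two distinct classes are disjoint closed sets, so some formula $\theta(x,d)$ separates them.
  Both classes are $\Aut(\M/M)$-invariant, so we may take $d$ in $N$.

  (iii) Given $B\supseteq N$, choose $\sigma\in\Aut(\M/M)$ and a global type $r\supseteq p|B\cup\sigma(q|B)$ which does not fork over $M$.
  By (ii), every formula in $r$ is $p$-wide.
  By Proposition \ref{descent}, $r$ does not fork over $A$.
\end{proof}

Transitivity of forking on the right fails already in dense linear orders, but the following form of it survives.

\begin{cor}
  Let $A\subseteq M\subseteq N$, with $M$ and $N$ as in Lemma \ref{classes}.
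  If $c\ind_A N$ and $c\ind_M Nb$, then $c\ind_A Nb$.
\end{cor}
\begin{proof}
  Extend $\tp(c/N)$ to a global type $p$ which does not fork over $A$.
  Extend $\tp(c/Nb)$ to a global type $q$ which does not fork over $M$.
  Now apply Lemma \ref{classes}(ii) and (iii).
\end{proof}

\subsection{Over an arbitrary set}

\begin{thm}\label{full}
  Let $A$ be any set, and consider the global types in $x$ which do not fork over $A$.
  \begin{enumerate}
  \item The relation $\sim_A$ is an equivalence relation on them, with at most $2^{2^{|T|+|A|+|x|}}$ classes.
  \item If $p\sim_A q$ and $a\ind_A b$, then $p|Aa\cup q|Ab$ extends to a global type $r\sim_A p$.
  \item Let $A$ be an extension base.
    Then the classes are closed.
    Moreover, $p\sim_A q$ if and only if $p|Aa\cup q|Ab$ does not fork over $A$ whenever $a\ind_A b$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Fix $A\subseteq M\subseteq N$ as in Lemma \ref{classes}, with $|N|\le2^{|T|+|A|}$.
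  Let $G=\Autf(\M/A)$.
  Lemma \ref{classes} and the $G$-invariance of $\sim_A$ give the following, for $p$ and $r$ not forking over $A$:
  \begin{equation}\label{det}
    \text{if $r\supseteq\sigma(p|N)$ for some $\sigma\in G$, then $r\sim_A p$.}
  \end{equation}

  (i) Let $q\sim_A p\sim_A q'$ and let $B\supseteq N$.
  Choose $\sigma,\sigma'\in G$ and global types
  \[
    r\supseteq p|B\cup\sigma(q|B),\qquad r'\supseteq p|B\cup\sigma'(q'|B)
  \]
  which do not fork over $A$.
  They agree on $N$, so $r\sim_A r'$ by \eqref{det}.
  Hence $\sigma(q|B)\cup\tau\sigma'(q'|B)$ does not fork over $A$ for some $\tau\in G$.
  Applying $\sigma^{-1}$, we see that $q\sim_A q'$.
  By \eqref{det}, there are at most $|S_x(N)|$ classes.

  (ii) Choose $\sigma\in G$ such that $p|Aa\cup\sigma(q|Nb)$ does not fork over $A$.
  By \eqref{lext} there is $\tau\in\Autf(\M/Ab)$ with $a\ind_A\tau(N)b$.
  Since $\sigma(Nb)\eqL_A\tau(Nb)$, Proposition \ref{move} shows that $p|Aa\cup\tau(q|Nb)$ does not fork over $A$.
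  Let $r$ be a global extension of it which does not fork over $A$.
  It contains $q|Ab$ and $\tau(q|N)$, so $r\sim_A q$ by \eqref{det}.

  (iii) By \eqref{lext}, for each small $B\supseteq A$ there is $\sigma_B\in G$ with $\sigma_B(B)\ind_A B$.
  By Proposition \ref{move}, $p\sim_A q$ holds if and only if no type $p|B\cup\sigma_B(q|B)$ forks over $A$.
  This is a closed condition.

  One direction of the equivalence is (ii).
  For the other, let $\sigma=\sigma_N$, and extend $p|\sigma(N)\cup q|N$ to a global type $r$ which does not fork over $A$.
  By \eqref{det}, $q\sim_A r\sim_A\sigma^{-1}(p)\sim_A p$.
\end{proof}

Theorems \ref{cc}, \ref{it} and \ref{full} together give Theorem \ref{main}.

\begin{rmk}
  If $T$ is NIP, a global type which does not fork over $A$ is $\Autf(\M/A)$-invariant, so $\sim_A$ is equality.

  If $T$ is simple, then $p\sim_A q$ holds exactly when $p$ and $q$ extend the same Lascar type over $A$.
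  For the non-trivial direction, let $c$ realize both $p|B$ and $\sigma(q|B)$, where $\sigma\in\Autf(\M/A)$.
  Changing $\sigma$ by an element of $\Autf(\M/Ac)$, we may assume that $\sigma(B)\ind_{Ac}B$.
  Then $c\ind_A B\sigma(B)$ by symmetry and transitivity.
  So Theorem \ref{full}(ii) specializes to the theorem of Kim and Pillay.
\end{rmk}

Simon \cite[Definition 2.7]{Sim17} says that an $\Autf(\M/A)$-invariant S1 ideal over an extension base $A$ \emph{has amalgamation} if any two types avoiding it are compatible.
In \cite[Question 2.9]{Sim17} he asks whether compatibility is an equivalence relation on invariant types, and whether an invariant type can avoid two distinct minimal such ideals.
Theorem \ref{full}(i) settles the first part, and the next corollary settles the second.

\begin{cor}
  For a $\sim_A$-class $Y$, let $I_Y$ be the set of formulas which belong to no member of $Y$.
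  \begin{enumerate}
  \item The set $I_Y$ is an $\Autf(\M/A)$-invariant S1 ideal.
    If $\varphi(x,a),\psi(x,b)\notin I_Y$ and $a\ind_A b$, then $\varphi(x,a)\wedge\psi(x,b)\notin I_Y$.
  \item If $A$ is an extension base, the $I_Y$ are exactly the minimal ideals with amalgamation.
    Every global type which does not fork over $A$ avoids exactly one of them.
  \end{enumerate}
\end{cor}
\begin{proof}
  (i) Only the S1 property remains to be checked.
  Let $(a_i)$ be $A$-indiscernible and let $\varphi(x,a_0)\in p\in Y$.
  Choose $M$ and $N$ as in the proof of Theorem \ref{full}, with $(a_i)$ indiscernible over $M$.
  Extend $(a_i)$ to an $M$-indiscernible sequence $(a_iN_i)$ with $N_0=\sigma(N)$ for some $\sigma\in\Aut(\M/Ma_0)$.
  By Theorem \ref{cc}, $\sigma(p|N)\cup\{\varphi(x,a_0),\varphi(x,a_1)\}$ does not fork over $A$.
  By \eqref{det}, it extends to a member of $Y$.

  (ii) As $Y$ is closed, the global types avoiding $I_Y$ are exactly the members of $Y$.
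  So each $I_Y$ has amalgamation, and these ideals are pairwise incomparable.
  If $I$ is any proper ideal with amalgamation, the global types avoiding it lie in a single class $Y$, and then $I\supseteq I_Y$.
\end{proof}

\begin{qst}
  Are the $\sim_A$-classes closed when $A$ is not an extension base?
\end{qst}

\section{The number of classes}\label{sec:ex}

Simon \cite[Question 2.6]{Sim17} asks whether two $M$-invariant types with $p^{(\omega)}|M=q^{(\omega)}|M$ must be compatible, and notes that this holds in simple and in NIP theories.
We show that it fails in $\NTP$ theories.

Consider structures with two sorts, a linear order $\Gamma$ with a greatest element $\infty$ and a set $V$.
They carry a symmetric map $v\colon V^2\to\Gamma$ such that $v(d,d')=\infty$ exactly when $d=d'$, and $v(d,d'')\ge\min(v(d,d'),v(d',d''))$.
A \emph{ball} is a pair $(t,d)$ with $t<\infty$, where $(t,d)$ and $(t,d')$ are identified if $v(d,d')>t$.
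The structures also carry a relation $R(t,d)$ which depends only on the ball $(t,d)$.
We think of $R$ as a $2$-colouring of the balls.

The finite structures of this kind form a Fra\"iss\'e class.
To amalgamate $B$ and $C$ over $A$, first amalgamate the orders.
For $b\in V(B)$ and $c\in V(C)$ put
\[
  v(b,c)=\max_{a\in V(A)}\min(v(b,a),v(a,c)),
\]
using a new least value if $V(A)$ is empty.
A ball coloured by both $B$ and $C$ is then a ball of $A$, so the two colourings have a common extension.
Let $T^*$ be the theory of the Fra\"iss\'e limit.
It eliminates quantifiers.

The next argument is in the spirit of Chernikov's proof that a generic predicate preserves $\NTP$ in geometric theories \cite{Che14}.

\begin{lem}
  The theory $T^*$ is $\NTP$.
\end{lem}
\begin{proof}
  Suppose that $\varphi(x,y)$ has $\TP$.
  We may witness this by $\aleph_1$ mutually indiscernible rows indexed by $\Q$.
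  Let $c$ realize the column with index $0$.

  Call a formula \emph{plain} if it is quantifier-free and does not involve $R$.
  Plain formulas are NIP, because every finite ultrametric space embeds in an algebraically closed valued field.
  It follows that some row $(a_j)_{j\in\Q}$ is indiscernible over $c$ for plain formulas.
  Otherwise a single plain formula would witness the failure for infinitely many rows, and by mutual indiscernibility it would have the independence property.

  Let $D$ be the structure generated by $c$ and this row.
  We write $f,f',g$ for pairs of terms defining balls, and note that equality of two such balls is a plain condition.
  Recolour $D$ as follows.
  Each ball $g(a_{j_1},\ldots,a_{j_n})$ keeps its colour, each ball $f(c,a_j)$ receives the old colour of $f(c,a_0)$, and the other balls are coloured arbitrarily.

  These instructions do not conflict.
  If $f(c,a_j)=f'(c,a_{j'})$, then $f(c,a_0)=f'(c,a_0)$ by plain indiscernibility.
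  Indeed, this is immediate for $j=j'$, and for $j\ne j'$ both sides are constant along the row.
  If $f(c,a_j)=g(a_{j_1},\ldots,a_{j_n})$, then $f(c,a_0)=g(a_{j_1-j},\ldots,a_{j_n-j})$.
  This ball has the same old colour as $g(a_{j_1},\ldots,a_{j_n})$, because the row is indiscernible.

  Embed the recoloured structure in $\M$ over the row.
  By quantifier elimination, the image $c'$ of $c$ satisfies $c'a_j\equiv ca_0$ for all $j$.
  So the row is consistent, a contradiction.
\end{proof}

\begin{prp}
  Let $M\models T^*$ be countable.
  There are $2^{2^{\aleph_0}}$ global $M$-invariant $1$-types which are pairwise incompatible over $M$ and have the same Morley sequence over $M$.
\end{prp}
\begin{proof}
  Let $\Gamma_0=\Gamma(M)\setminus\{\infty\}$, and call $t\in\Gamma(\M)$ \emph{large} if $t>\Gamma_0$.
  Let $E(d,d')$ hold if $v(d,d')$ is large; this is an equivalence relation.
  Let $\mathcal E$ be the set of classes $d/E$ which do not meet $M$, and such that for every $\gamma\in\Gamma_0$ some $m\in V(M)$ has $v(d,m)>\gamma$.
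  Each class in $\mathcal E$ is $M$-invariant.
  A binary tree of balls in $M$, with radii cofinal in $\Gamma_0$, shows that $|\mathcal E|=2^{\aleph_0}$.

  For $X\subseteq\mathcal E$ let $p_X(x)$, with $x$ of sort $\Gamma$, say the following.
  The element $x$ lies below the large elements of $\Gamma(\M)$ and above the others, and $R(x,d)$ holds exactly when $d/E\in X$.
  This is consistent, because $v(d,d')>x$ is then equivalent to $E(d,d')$.
  It determines a complete $M$-invariant type.
  The type $p_X^{(\omega)}|M$ describes a decreasing sequence of large elements $x_i<\infty$ with $\neg R(x_i,m)$ for all $m\in V(M)$.
  So it does not depend on $X$.

  Now let $d/E\in X\setminus Y$, and let $t<\infty$ be large.
  Then $R(x,d)\wedge x<t$ is in $p_X$, and $\neg R(x,d)$ is in $p_Y$.
  For $\sigma\in\Aut(\M/M)$, the formula $R(x,d)\wedge x<t\wedge\neg R(x,\sigma(d))$ implies $s\le x<t$, where $s=v(d,\sigma(d))$ is large.
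  By quantifier elimination, the interval $[s,t)$ is empty or has infinitely many pairwise disjoint $M$-conjugates.
  In both cases it divides over $M$.
  Hence $p_X\not\sim_M p_Y$.
\end{proof}

In particular, the bound in Theorem \ref{full}(i) is attained with $T$ and $A$ countable.

\end{document}
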